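\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\ll}{\lesssim}
\renewcommand{\gg}{\gtrsim}

\begin{document}

\title{Solving equations in the Friedlander--Iwaniec primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every relatively dense subset of the primes of the form $x^2+y^4$ contains a solution, in distinct variables, to each translation-invariant linear equation in four or more variables. Such a set also supplies two of the terms in infinitely many three-term progressions of primes. Both results are quantitative.
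\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Friedlander--Iwaniec prime} is a prime of the form $x^2+y^4$. Let $\cF$ be the set of these. Friedlander and Iwaniec \cite{FI} found an asymptotic formula for their number, counted with multiplicity. A prime has at most two such representations in positive integers, so their theorem gives
\begin{equation}\label{FI count}
|\cF\cap[N]| \asymp N^{3/4}/\log N \qquad (N\geq 2).
\end{equation}

It is natural to ask whether $\cF$ contains non-trivial solutions to a translation-invariant equation
\begin{equation}\label{equation}
c_1x_1+\dots+c_sx_s=0 \qquad (c_i\in\Z\setminus\{0\},\quad c_1+\dots+c_s=0).
\end{equation}
Green \cite{Green} proved Roth's theorem in the primes. His transference principle has since been adapted to Chen primes \cite{GT}, to Piatetski-Shapiro primes with exponent close to one \cite{Mirek} and to Fouvry--Iwaniec primes \cite{Grimmelt}. All of these sets are much denser than $\cF$. The existence of infinitely many three-term progressions in $\cF$ is listed as an open problem by Conlon \cite{Conlon}, and we know of no earlier result for an equation such as $p_1+p_2+p_3=3p_4$. We answer the question for all equations in at least four variables.

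\begin{theorem}\label{main}
Fix an equation \eqref{equation} with $s\geq 4$. Let $0<\delta\leq 1$ and let $A\subset\cF\cap[N]$ have $|A|\geq\delta N^{3/4}/\log N$. Then either
\[
N\leq\exp\exp\bigl(O_{c_i}(\log^7(2/\delta))\bigr),
\]
or the number of solutions to \eqref{equation} in $A^s$ is at least
\[
\exp\Bigl(-O_{c_i}\bigl(\log^7(\delta^{-1}\log\log N)\bigr)\Bigr)\frac{N^{3s/4-1}}{(\log N)^s}.
\]
\end{theorem}

For three-term progressions we can place two of the three primes in $\cF$.

\begin{theorem}\label{two of three}
Let $(c_1,c_2,c_3)$ be a permutation of $(1,1,-2)$, and let $A$ and $\delta$ be as in Theorem \ref{main}. Then either
\[
N\leq\exp\exp\bigl(O(\log^{12}(2/\delta))\bigr),
\]
or the number of solutions to \eqref{equation} with $x_1,x_2\in A$ and $x_3$ prime is at least
\[
\exp\Bigl(-O\bigl(\log^{12}(\delta^{-1}\log\log N)\bigr)\Bigr)\frac{N^{3/2}}{(\log N)^3}.
\]
\end{theorem}

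\begin{corollary}\label{density bound}
Let $s\geq4$ and $N\geq 3$. If no $s$ distinct elements of $A\subset\cF\cap[N]$ solve \eqref{equation}, then
\[
|A|\ll_{c_i}|\cF\cap[N]|\exp\bigl(-\Omega_{c_i}((\log\log N)^{1/7})\bigr).
\]
In particular, \eqref{equation} has infinitely many solutions in distinct Friedlander--Iwaniec primes.
\end{corollary}

\begin{corollary}\label{progressions}
Let $A\subset\cF$ have positive upper relative density. There are infinitely many non-trivial three-term progressions of primes with both outer terms in $A$. There are also infinitely many with the middle term and an outer term in $A$.
\end{corollary}

We do not solve Conlon's problem, which requires all three terms to lie in $\cF$.

Our starting point is Prendiville's work on dense Sidon sets \cite{Prendiville}, which develops an idea of Helfgott and de Roton \cite{HdR}. If a sparse set has no over-represented differences, then smoothing it by a Bohr set produces a function which is bounded in $L^2$. Such a function is large on a dense set, where the theorems of additive combinatorics apply. This has been carried over to $K_{s,t}$-free sets by Jing, Pohoata and Xu \cite{JPX}.

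We use a sieve to show that differences in $\cF$, when averaged over any large set of shifts, are over-represented by a factor of at most $(\log\log N)^{O(1)}$. The quasi-polynomial counting theorems of Kelley and Meka \cite{KM} and Ko\'sciuszko \cite{Kos} absorb this loss. We therefore never need a Fourier-uniform majorant, and we use nothing about the distribution of $\cF$ beyond \eqref{FI count}. In place of the Sidon energy bound we prove a restriction estimate with exponent $39/10$. Its proof follows the large values method of Bourgain \cite{Bourgain}, with a sieve inserted as in \cite{GT}. The exponent falls below four because the fourth powers give a little cancellation beyond that of the squares.

If Lemma \ref{restriction} held with some exponent less than three, then the argument of \S\ref{transference section} would solve Conlon's problem. This seems to need a new idea. Even with square-root cancellation in our exponential sums, the method of \S\ref{restriction section} would stop at $10/3$.

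\subsection*{Paper Organisation}
In \S\ref{transference section} we reduce Theorems \ref{main} and \ref{two of three} to four lemmas. Two of these follow quickly from known results and are dealt with in \S\ref{dense section}. The other two are proved in \S\S\ref{restriction section}--\ref{model section}, using majorants built in \S\ref{majorant section}. The corollaries are in \S\ref{corollary section}.

\subsection*{Notation}

\subsubsection*{Standard conventions}
Put $[N]=\{1,\dots,N\}$, $\T=\R/\Z$ and $e(\beta)=e^{2\pi i\beta}$. Norms and convolutions on $\Z$ are taken with counting measure, and norms on $\T$ with Lebesgue measure. The distance from $\alpha$ to $\Z$ is $\|\alpha\|$. The Fourier transform is $\hat f(\alpha)=\sum_nf(n)e(\alpha n)$. For a finite set $B$ we put $\mu_B=|B|^{-1}1_B$.

\subsubsection*{Asymptotic notation}
Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq CY$ for a constant $C$. The notations $\gg$ and $\Omega$ indicate the reverse inequality, and $\asymp$ indicates both. In the proofs, constants may depend on the $c_i$ and on a small exponent $\eta>0$. The constants in Theorem \ref{two of three} are ineffective.

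\subsubsection*{Local conventions}
In the lemmas $N$ is sufficiently large, and
\[
L=\log\log N,\qquad \eps=(\log N)^{-1/10},\qquad W=\prod_{p\leq\sqrt{\log N}}p .
\]
Thus $W\leq\exp(O(\sqrt{\log N}))$. We call $f$ \emph{admissible} if
\[
f=N^{1/4}(\log N)1_A\quad\text{for some }A\subset\cF\cap(\eps N,N].
\]
By \eqref{FI count}, an admissible function has $\|f\|_1\ll N$. Finally, let
\[
T(h_1,\dots,h_s)=\sum_{c_1x_1+\dots+c_sx_s=0}h_1(x_1)\dotsm h_s(x_s).
\]
Orthogonality and H\"older's inequality give
\begin{equation}\label{holder}
|T(h_1,\dots,h_s)|\leq\prod_i\|\hat h_i\|_{t_i}\qquad\text{whenever }\sum_i 1/t_i=1.
\end{equation}

\section{The transference argument}\label{transference section}

The theorems rest on four lemmas. The first concerns the dense setting.

\begin{lemma}[Counting with an $L^2$ bound]\label{l2 counting}
Let $0<\delta\leq 1\leq K$. Suppose that $g:[2N]\to[0,\infty)$ has $\sum_ng(n)\geq\delta N/2$ and $\sum_ng(n)^2\leq KN$.
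\begin{enumerate}
\item If $s\geq4$, then $T(g,\dots,g)\geq\exp(-O(\log^7(2K/\delta)))N^{s-1}$.
\item If $(c_1,c_2,c_3)$ is a permutation of $(1,1,-2)$, then
\[
T(g,g,1_{\operatorname{supp}g})\geq\exp(-O(\log^{12}(2K/\delta)))N^2.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Restriction]\label{restriction}
Let $f$ be admissible and $0<\lambda\leq1$. If $|\hat f|\geq\lambda N$ at each of $R$ points of $\T$ which are $(1/N)$-separated, then $R\ll L^2\lambda^{-23/6}$. Moreover
\[
\int_\T|\hat f(\alpha)|^{39/10}\intd\alpha\ll L^2N^{29/10}.
\]
\end{lemma}

\begin{lemma}[Dense model]\label{model}
For each admissible $f$ there is a function $g:[2N]\to[0,\infty)$, supported on integers coprime to $W$, such that
\begin{itemize}
\item $\sum_ng(n)=\sum_nf(n)$;
\item $|\hat g|\leq|\hat f|$ and $\|\hat f-\hat g\|_\infty\ll\eps N$;
\item $\sum_ng(n)^2\leq L^{O(1)}N$.
\end{itemize}
\end{lemma}

It is in Lemma \ref{model} that we adapt the idea of \cite{HdR, Prendiville}. The last lemma is needed only for Theorem \ref{two of three}.

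\begin{lemma}[The primes]\label{primes}
Define functions on $[2N]$ by
\[
\vartheta(n)=(\log n)1_{n\text{ prime}},\qquad\vartheta_W(n)=\frac{W}{\varphi(W)}1_{(n,W)=1}.
\]
Then $\|\hat\vartheta-\hat\vartheta_W\|_\infty\ll N(\log N)^{-1/3}$, and $\|\hat\vartheta\|_t\ll_tN^{1-1/t}$ for each $t>2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L\geq C\log^7(2/\delta)$ for a large constant $C$, since otherwise the first conclusion holds. Then $N$ is large, and $L^{-1}\log^7(L/\delta)$ is as small as we please.

By \eqref{FI count}, there are $O(\eps^{3/4}N^{3/4}/\log N)$ elements of $A$ up to $\eps N$. This is at most half of $A$. Discarding them, we obtain an admissible $f$ with $\sum_nf(n)\geq\delta N/2$. Let $g$ be its dense model.

Interpolate between Lemma \ref{restriction} and the bounds $\|\hat f\|_\infty\ll N$ and $\|\hat f-\hat g\|_\infty\ll\eps N$. For $t\geq79/20$ we have $(t-39/10)/t\geq1/79$, so
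\begin{equation}\label{norms}
\|\hat g\|_t\leq\|\hat f\|_t\ll LN^{1-1/t},\qquad\|\hat f-\hat g\|_t\ll\eps^{1/79}LN^{1-1/t}.
\end{equation}
Now replace the copies of $f$ by $g$ one at a time, using \eqref{holder} with every $t_i=s$. This gives
\[
|T(f,\dots,f)-T(g,\dots,g)|\ll\eps^{1/79}L^sN^{s-1}\ll(\log N)^{-1/1000}N^{s-1}.
\]
On the other hand, Lemma \ref{l2 counting} applies with $K=L^{O(1)}$ and gives
\[
T(g,\dots,g)\geq\exp\bigl(-O(\log^7(L/\delta))\bigr)N^{s-1}.
\]
The right side exceeds $(\log N)^{-1/2000}N^{s-1}$ if $C$ is large. Hence $T(f,\dots,f)\geq\frac12T(g,\dots,g)$, and we finish by dividing by $(N^{1/4}\log N)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two of three}]
This time we may assume that $L\geq C\log^{12}(2/\delta)$. Take $f$ and $g$ as before. Use \eqref{holder} with exponents $(79/20,79/20,79/39)$, noting that $79/39>2$. By \eqref{norms} and Lemma \ref{primes},
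\[
|T(f,f,\vartheta)-T(g,g,\vartheta)|\ll\eps^{1/79}L^2N^2.
\]
Next use the exponents $(2,2,\infty)$. The $L^2$ bound on $g$ gives
\[
|T(g,g,\vartheta)-T(g,g,\vartheta_W)|\ll L^{O(1)}(\log N)^{-1/3}N^2.
\]
Both errors are $O((\log N)^{-1/1000}N^2)$. Since $\vartheta_W\geq1$ on the support of $g$, Lemma \ref{l2 counting} shows that
\[
T(g,g,\vartheta_W)\geq\exp\bigl(-O(\log^{12}(L/\delta))\bigr)N^2,
\]
which dominates the errors when $C$ is large. Each solution has weight $O(N^{1/2}(\log N)^3)$ in $T(f,f,\vartheta)$, and the result follows.
\end{proof}

\section{Results on dense sets and on the primes}\label{dense section}

\begin{theorem}[Ko\'sciuszko \cite{Kos}, Kelley--Meka \cite{KM}]\label{dense}
Let $E\subset[M]$ with $|E|\geq\alpha M$, where $0<\alpha\leq1$.
\begin{enumerate}
\item If $s\geq4$, then \eqref{equation} has at least $\exp(-O_{c_i}(\log^7(2/\alpha)))M^{s-1}$ solutions in $E$.
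\item The equation $x+y=2z$ has at least $\exp(-O(\log^{12}(2/\alpha)))M^2$ solutions in $E$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma \ref{l2 counting}]
As in \cite{HdR, Prendiville}, we pass to a level set. Let $E=\{n\in[2N]:g(n)\geq\delta/8\}$. The integers outside $E$ contribute at most $\delta N/4$ to $\sum_ng(n)$, so Cauchy--Schwarz gives
\[
\delta N/4\leq\sum_{n\in E}g(n)\leq(|E|KN)^{1/2}.
\]
Thus $E$ has density at least $\delta^2/(32K)$ in $[2N]$. Both claims follow from Theorem \ref{dense}, since $g\geq(\delta/8)1_E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{primes}]
Fix $b\geq10$ and put $P=(\log N)^b$. The major arcs consist of the points $\alpha=a/q+\beta$ with $(a,q)=1$, $q\leq P$ and $|\beta|\leq P/N$. Let $u(\beta)=\sum_{n\leq2N}e(\beta n)$, so that $u(\beta)\ll\min\{N,\|\beta\|^{-1}\}$. The estimates of Siegel--Walfisz and Vinogradov \cite[Lemma 3.1, Theorem 3.1]{Vaughan} give
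\[
\hat\vartheta(\alpha)=\frac{\mu(q)}{\varphi(q)}u(\beta)+O\bigl(Ne^{-\Omega(\sqrt{\log N})}\bigr)
\]
on the major arcs, and $\hat\vartheta(\alpha)\ll N(\log N)^4P^{-1/2}$ elsewhere.

The major arcs contribute $O(N^{t-1})$ to $\int|\hat\vartheta|^t$, because $\sum_q\varphi(q)^{1-t}$ converges. So do the minor arcs, by Parseval's identity, once $b$ is large in terms of $t$.

For the uniform bound, expanding $\vartheta_W$ in Ramanujan sums gives
\[
\hat\vartheta_W(\alpha)=\sum_{q\mid W}\frac{\mu(q)}{\varphi(q)}\sum_{\substack{a\bmod q\\(a,q)=1}}u(\alpha-a/q).
\]
The fractions here are the $W$ multiples of $1/W$. All but the one nearest to $\alpha$ contribute $O(W^2)$ in total. There are three cases.
\begin{itemize}
\item If $\alpha$ lies on a major arc with $q\mid W$, then the two main terms agree.
\item Suppose that $\alpha$ lies on a major arc with $q\nmid W$. Then $\alpha$ is at distance $\gg1/(PW)$ from each multiple of $1/W$, so $\hat\vartheta_W(\alpha)\ll PW^2$. Also $\mu(q)=0$ or $q>\sqrt{\log N}$, so $\hat\vartheta(\alpha)\ll N(\log N)^{-1/3}$.
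\item If $\alpha$ lies on no major arc, then the nearest fraction has denominator above $P$ or distance above $P/N$. Hence $\hat\vartheta_W(\alpha)\ll NP^{-1/2}$.\qedhere
\end{itemize}
\end{proof}

\section{Two majorants}\label{majorant section}

Let $r(n)$ count the representations $n=x^2+y^4$ with $1\leq x\leq N^{1/2}$ and $1\leq y\leq N^{1/4}$. Then
\[
\hat r=F_2F_4,\qquad\text{where}\quad F_k(\alpha)=\sum_{1\leq x\leq N^{1/k}}e(\alpha x^k).
\]
We measure how well $\alpha$ is approximated by rationals using
\[
H(\alpha)=\min_{q\geq1}\,(q+N\|q\alpha\|).
\]
Dirichlet's theorem gives $1\leq H(\alpha)\leq2N^{1/2}$. Taking $q$ to attain the minimum, we can write
\begin{equation}\label{approximation}
\alpha=a/q+\beta,\qquad(a,q)=1,\qquad H(\alpha)=q(1+N|\beta|).
\end{equation}

We recall some facts from \cite[Chapters 2 and 4]{Vaughan}. For $k\in\{2,4\}$ put
\[
\sigma_k(a/q)=\frac1q\sum_{x\bmod q}e(ax^k/q),\qquad v_k(\beta)=\int_0^{N^{1/k}}e(\beta t^k)\intd t.
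\]
If $(a,q)=1$, then
\begin{gather}
F_k(a/q+\beta)=\sigma_k(a/q)v_k(\beta)+O\bigl(q^{1/2+\eta}(1+N|\beta|)^{1/2}\bigr),\label{asymptotic}\\
\sigma_k(a/q)\ll q^{-1/k},\qquad v_k(\beta)\ll N^{1/k}(1+N|\beta|)^{-1/k}.\label{sizes}
\end{gather}
For prime $q$ we have the better bound $\sigma_k(a/q)\ll q^{-1/2}$. If $(a,q)=1$ and $|\alpha-a/q|\leq q^{-2}$, then Weyl's inequality gives
\begin{equation}\label{weyl}
F_4(\alpha)\ll N^{1/4+\eta}\bigl(q^{-1}+N^{-1/4}+qN^{-1}\bigr)^{1/8}.
\end{equation}

Our first majorant is $N^{1/4}(\log N)r$, which ignores primality.

\begin{lemma}\label{unsieved}
For all $\alpha\in\T$ and $\eta>0$ we have $\hat r(\alpha)\ll N^{3/4+\eta}H(\alpha)^{-9/16}$.
\end{lemma}

\begin{proof}
Write $H=H(\alpha)$. By \eqref{asymptotic} and \eqref{sizes},
\[
F_k(\alpha)\ll N^{1/k}H^{-1/k}+H^{1/2+\eta}.
\]
Since $H\leq2N^{1/2}$, it follows that $F_2(\alpha)\ll N^{1/2+\eta}H^{-1/2}$. It remains to show that $F_4(\alpha)\ll N^{1/4+\eta}H^{-1/16}$. For $H\leq N^{1/3}$ this follows from the same display.

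If $H>N^{1/3}$, choose a reduced fraction $a/q$ with $q\leq N^{3/4}$ and $|q\alpha-a|\leq N^{-3/4}$. Then $q+N^{1/4}\geq H$, so $q\geq N^{1/4}$. Now \eqref{weyl} saves a factor $N^{-1/32}\ll H^{-1/16}$.
\end{proof}

The second majorant recovers most of the lost logarithm. Set $Q=N^{1/100}$.

\begin{lemma}\label{sieved}
There is a function $\nu:[2N]\to[0,\infty)$ which majorises every admissible function and satisfies
\begin{equation}\label{nu bound}
\hat\nu(\alpha)\ll LN\kappa(q)(1+N|\beta|)^{-3/4}1_{H(\alpha)\leq Q}+N^{1-1/250}.
\end{equation}
Here $q$ and $\beta$ are as in \eqref{approximation}, and $\kappa$ is a non-negative function with
\begin{equation}\label{kappa}
\kappa(q)\ll q^{-9/16},\qquad\sum_{q\mid h}q\kappa(q)^2\leq L^{O(1)}\quad(0<|h|\leq2N).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=N^{1/1000}$, $z_0=(\log N)^{16}$ and $z=D^{1/C_0}$, where $C_0$ is a large absolute constant. Let $\Pi$ be the product of the primes in $(z_0,z)$. Omitting the small primes costs only a factor $L$, and it keeps the sieve independent of small denominators.

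Let $\gamma(d)$ be the proportion of pairs $(x,y)$ modulo $d$ with $d\mid x^2+y^4$. This function is multiplicative. If $\chi$ is the non-principal character modulo $4$ and $p$ is an odd prime, then
\[
\gamma(p)=\frac1p+\chi(p)\frac{p-1}{p^2}\leq\frac2p.
\]
Since $\sum_p\chi(p)/p$ converges, Mertens' theorem gives
\begin{equation}\label{mertens}
\prod_{p\mid\Pi}(1-\gamma(p))\ll\frac L{\log N},\qquad\prod_{p\mid\Pi}(1+\gamma(p))\ll\log N.
\end{equation}

The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, in dimension two, supplies weights $\xi_d\in[-1,1]$ supported on the divisors $d\leq D$ of $\Pi$, such that
\[
\sum_{d\mid n}\xi_d\geq1_{(n,\Pi)=1}\quad\text{for all }n,\qquad\sum_d\xi_d\gamma(d)\ll\prod_{p\mid\Pi}(1-\gamma(p)).
\]
Define
\[
\nu(n)=N^{1/4}(\log N)\,r(n)\sum_{d\mid n}\xi_d .
\]
A prime exceeding $\eps N$ is coprime to $\Pi$, so $\nu$ majorises every admissible function. Detecting divisibility with additive characters gives
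\begin{equation}\label{expansion}
\hat\nu(\alpha)=N^{1/4}(\log N)\sum_d\frac{\xi_d}d\sum_{j\bmod d}\hat r(\alpha+j/d).
\end{equation}

\emph{Minor arcs.} From the definition of $H$ we have $H(\alpha)\leq dH(\alpha+j/d)$. If $H(\alpha)>Q$, then Lemma \ref{unsieved} gives
\[
\hat\nu(\alpha)\ll N^{1+\eta}D(Q/D)^{-9/16}\ll N^{1-1/250}
\]
for small enough $\eta$.

\emph{Major arcs.} Suppose that $H(\alpha)\leq Q$. Each fraction $a/q+j/d$ has denominator at most $qD$. So \eqref{asymptotic} gives
\[
\hat r(\alpha+j/d)=\sigma(a/q+j/d)v_2(\beta)v_4(\beta)+O(N^{3/5}),\qquad\sigma=\sigma_2\sigma_4.
\]
Substituting into \eqref{expansion}, we obtain
\begin{equation}\label{major}
\hat\nu(\alpha)=N^{1/4}(\log N)v_2(\beta)v_4(\beta)\sum_d\xi_dS_d(a/q)+O(N^{9/10}),
\end{equation}
where
\[
S_d(a/q)=\frac1d\sum_{j\bmod d}\sigma(a/q+j/d)=\E_{x,y\bmod qd}\,1_{d\mid x^2+y^4}\,e\bigl(a(x^2+y^4)/q\bigr).
\]

By the Chinese remainder theorem, $S_d(a/q)$ is a product of local factors. A prime which divides $d$ but not $q$ contributes $\gamma(p)$. If $p^k\parallel q$, the factor is $\sigma(a'/p^k)$ or $S_p(a'/p^k)$ for some $a'$ coprime to $p$, according as $p\nmid d$ or $p\mid d$.
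\begin{itemize}
\item When $k=1$ we have $\sigma(a'/p)\ll1/p$ and $S_p(a'/p)=\gamma(p)\ll1/p$.
\item When $k\geq2$, every fraction $a'/p^k+j/p$ has denominator exactly $p^k$. So both factors are $O(p^{-3k/4})$ by \eqref{sizes}.
\end{itemize}

Let $\kappa_0$ be the multiplicative function with $\kappa_0(p)=C_1/p$ and $\kappa_0(p^k)=C_1p^{-3k/4}$ for $k\geq2$. Choose the absolute constant $C_1$ so that each factor above has modulus at most $\frac12\kappa_0(p^k)$. Put
\[
\kappa(q)=\kappa_0(q)\,(q,\Pi)^{1/8}.
\]

If $(q,\Pi)=1$, then $S_d(a/q)=\sigma(a/q)\gamma(d)$. Moreover $\sum_d\xi_d\gamma(d)\geq0$, since it is an average of the non-negative numbers $\sum_{d\mid x^2+y^4}\xi_d$. Hence \eqref{mertens} gives
\[
(\log N)\Bigl|\sum_d\xi_dS_d(a/q)\Bigr|\ll L\kappa(q).
\]
If instead $(q,\Pi)>1$, then $(q,\Pi)^{1/8}\geq(\log N)^2$, and
\[
(\log N)\sum_{d\mid\Pi}|S_d(a/q)|\leq(\log N)\kappa_0(q)\prod_{p\mid\Pi}(1+\gamma(p))\ll\kappa(q).
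\]
In either case \eqref{nu bound} follows from \eqref{major} and \eqref{sizes}.

\emph{The bounds on $\kappa$.} We have $\kappa(q)\leq C_1^{\omega(q)}q^{-5/8}\ll q^{-9/16}$. Also
\[
\sum_{q\mid h}q\kappa(q)^2\leq\prod_{p\mid h}\Bigl(1+O\bigl(p^{-1}(p,\Pi)^{1/4}\bigr)\Bigr).
\]
The primes up to $z_0$ contribute a factor $(\log z_0)^{O(1)}=L^{O(1)}$. There are $O(\log N)$ other primes dividing $h$, and each contributes $1+O(z_0^{-3/4})$. This proves \eqref{kappa}.
\end{proof}

\section{A restriction estimate}\label{restriction section}

We use the large sieve inequality \cite[Lemma 5.3]{Vaughan} and its dual. For $(1/N)$-separated points $\alpha_1,\dots,\alpha_R\in\T$ and $h$ supported on $[N]$, these give
\begin{equation}\label{large sieve}
\sum_i|\hat h(\alpha_i)|^2\ll N\|h\|_2^2,\qquad\sum_{|n|\leq N}\Bigl|\sum_ie(\alpha_in)\Bigr|^2\ll NR.
\end{equation}
The following is a form of Bourgain's lemma \cite{Bourgain}.

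\begin{lemma}\label{differences}
If $\alpha_1,\dots,\alpha_R\in\T$ are $(1/N)$-separated, then
\[
\sum_{i,j}H(\alpha_i-\alpha_j)^{-9/16}\ll R^2\bigl(R^{-5/9}+N^{-9/32}\bigr).
\]
\end{lemma}

\begin{proof}
For $1\leq Y\leq4N^{1/2}$, let $J(Y)$ be the number of pairs $(i,j)$ with $H(\alpha_i-\alpha_j)\leq Y$. For each such pair there is some $q\leq Y$ with $\|q(\alpha_i-\alpha_j)\|\leq Y/N$. Put $M=\lfloor N/(4Y)\rfloor$. The normalised Fej\'er kernel
\[
\frac1M\sum_{|m|<M}\Bigl(1-\frac{|m|}M\Bigr)e(m\theta)
\]
is non-negative, and it is $\gg1$ when $\|\theta\|\leq Y/N$.

Write $U(n)=\sum_ie(\alpha_in)$, and let $\tau_Y(n)$ count the divisors of $n$ up to $Y$. Then
\[
J(Y)\ll\frac YN\sum_{q\leq Y}\sum_{|m|<M}|U(qm)|^2\leq\frac YN\Bigl(YR^2+\sum_{0<|n|\leq N}\tau_Y(n)|U(n)|^2\Bigr).
\]
Take $k=1000$. We have
\[
\sum_{1\leq n\leq N}\tau_Y(n)^k\leq N\sum_{q_1,\dots,q_k\leq Y}\frac1{\operatorname{lcm}(q_1,\dots,q_k)}\leq N\sum_{m\leq Y^k}\frac{\tau(m)^k}m\ll NY.
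\]
H\"older's inequality, the bound $|U|\leq R$ and \eqref{large sieve} now give
\[
\sum_{0<|n|\leq N}\tau_Y(n)|U(n)|^2\ll(NY)^{1/k}R^{2/k}(NR)^{1-1/k}.
\]
Hence
\[
J(Y)\ll Y^2R^2/N+\min\{R^2,(YR)^{1+1/k}\}.
\]
Multiply by $Y^{-9/16}$ and sum over the powers of two up to $4N^{1/2}$. The first term contributes $O(R^2N^{-9/32})$. Splitting the sum at $Y=R$, the second contributes $O(R^{2-9/16+2/k})$. This suffices, as $9/16-2/k>5/9$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{restriction}]
Let $\alpha_1,\dots,\alpha_R$ be the given points, and let $\psi\geq f$ be finitely supported. Choose unimodular $b_i$ with $b_i\hat f(\alpha_i)\geq\lambda N$. By Cauchy--Schwarz,
\[
(R\lambda N)^2\leq\|f\|_1\sum_n\psi(n)\Bigl|\sum_ib_ie(\alpha_in)\Bigr|^2\ll N\sum_{i,j}|\hat\psi(\alpha_i-\alpha_j)|.
\]
We treat three ranges of $\lambda$.

Suppose first that $\lambda\geq N^{-1/1000}$, and take $\psi=\nu$. Lemma \ref{sieved} gives $\hat\nu\ll LNH^{-9/16}+N^{1-1/250}$. So by Lemma \ref{differences},
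\[
\lambda^2\ll LR^{-5/9}+N^{-1/250}.
\]
The last term is $o(\lambda^2)$, so $R\ll L^{9/5}\lambda^{-18/5}$.

Suppose next that $N^{-5/36}\leq\lambda<N^{-1/1000}$, and take $\psi=N^{1/4}(\log N)r$. Lemmas \ref{unsieved} and \ref{differences} give
\[
\lambda^2\ll N^{1/10000}\bigl(R^{-5/9}+N^{-9/32}\bigr).
\]
Since $9/32-5/18=1/288$, the second term is again negligible. Therefore
\[
R\ll N^{9/50000}\lambda^{-18/5}\leq\lambda^{-19/5}.
\]

Finally suppose that $\lambda<N^{-5/36}$. Since $\|f\|_2^2\ll N^{5/4}\log N$, the large sieve gives
\[
R\ll\lambda^{-2}N^{1/4}\log N\leq\lambda^{-19/5}\log N\ll\lambda^{-23/6}.
\]

This proves the first claim. Taking a maximal separated subset, we deduce that the set $\{\alpha:|\hat f(\alpha)|\geq\lambda N\}$ has measure $O(L^2\lambda^{-23/6}/N)$. We have $\|\hat f\|_\infty\ll N$ and $23/6<39/10$, so the second claim follows by integrating over $\lambda$.
\end{proof}

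\section{A modelling lemma for Friedlander--Iwaniec primes}\label{model section}

The next lemma plays the part of the Sidon property.

\begin{lemma}\label{pair correlation}
Let $f$ be admissible, and let $B\subset\Z\cap[-N,N]$ have $|B|\geq N^{1-1/200}$. Then
\[
\sum_n(f*\mu_B)(n)^2\leq L^{O(1)}N.
\]
\end{lemma}

\begin{proof}
Since $0\leq f\leq\nu$, the left side is at most $\int_\T|\hat\nu|^2|\hat\mu_B|^2$. We insert \eqref{nu bound}. As $\int_\T|\hat\mu_B|^2=|B|^{-1}$, the error term contributes $O(N^{2-1/125}|B|^{-1})=O(N)$. The other term contributes at most a constant times
\begin{equation}\label{major contribution}
L^2N^2\sum_{q\leq Q}\kappa(q)^2\int_\R(1+N|\beta|)^{-3/2}\sum_{a\bmod q}|\hat\mu_B(a/q+\beta)|^2\intd\beta.
\end{equation}

Let $\rho(h)$ be the probability that two independent uniform elements of $B$ have difference $h$. Orthogonality gives
\[
\sum_{a\bmod q}|\hat\mu_B(a/q+\beta)|^2=q\sum_{h:\,q\mid h}\rho(h)e(h\beta)\leq q\sum_{h:\,q\mid h}\rho(h).
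\]
Therefore \eqref{major contribution} is
\[
\ll L^2N\sum_{|h|\leq2N}\rho(h)\sum_{q\leq Q,\ q\mid h}q\kappa(q)^2.
\]
By \eqref{kappa}, the inner sum is at most $L^{O(1)}$ when $h\neq0$, and it is $O(Q)$ when $h=0$. We are done, since $\sum_h\rho(h)=1$ and $\rho(0)=|B|^{-1}\leq Q^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
Let $\Gamma=\{\alpha\in\T:|\hat f(\alpha)|\geq\eps N\}$, and take a maximal $(1/N)$-separated subset $\alpha_1,\dots,\alpha_R$ of $\Gamma$. Lemma \ref{restriction} gives
\[
R\ll L^2\eps^{-23/6}\ll(\log N)^{2/5}.
\]
We smooth $f$ with the Bohr set
\[
B=\{n\in W\Z:\ |n|\leq\eps N,\ \|n\alpha_i\|\leq\eps\text{ for all }i\},
\]
putting $g=f*\mu_B$.

Cut $\T^R$ into $\lceil1/\eps\rceil^R$ boxes of side at most $\eps$. Sort the multiples $n$ of $W$ in $[0,\eps N]$ according to the box containing $(n\alpha_1,\dots,n\alpha_R)$. Differences within a class lie in $B$, so
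\[
|B|\geq\eps NW^{-1}\lceil1/\eps\rceil^{-R}\geq N\exp\bigl(-O(\sqrt{\log N})\bigr).
\]
The $L^2$ bound on $g$ now follows from Lemma \ref{pair correlation}.

The support of $f$ consists of primes in $(\eps N,N]$. Hence $g$ is supported on elements of $[2N]$ which are coprime to $W$. The identity $\hat g=\hat f\hat\mu_B$ shows that $\sum_ng(n)=\sum_nf(n)$ and $|\hat g|\leq|\hat f|$.

Off $\Gamma$ we have $|\hat f-\hat g|\leq2\eps N$. Any $\alpha\in\Gamma$ is within $1/N$ of some $\alpha_i$, so $\|n\alpha\|\leq2\eps$ for every $n\in B$. Thus $\hat\mu_B(\alpha)=1+O(\eps)$, and
\[
|\hat f(\alpha)-\hat g(\alpha)|\ll\eps\|f\|_1\ll\eps N.\qedhere
\]
\end{proof}

\section{Proof of corollaries}\label{corollary section}

\begin{proof}[Proof of Corollary \ref{density bound}]
We may assume that $A$ is non-empty. Put $\delta=\min\{1,|A|N^{-3/4}\log N\}$, so that $|A|\ll\delta|\cF\cap[N]|$ by \eqref{FI count}.

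Every solution in $A$ has $x_i=x_j$ for some $i\neq j$. Any third variable is determined by the rest, so the number of solutions is at most
\[
\binom s2|A|^{s-2}\ll N^{3s/4-3/2}.
\]
If $\log\log N\geq C\log^7(2/\delta)$ with $C$ large, then Theorem \ref{main} gives at least $N^{3s/4-1}(\log N)^{-s-1}$ solutions, a contradiction. Hence $\log\log N\ll\log^7(2/\delta)$, which rearranges to the stated bound.

For the last assertion, apply this bound to $\cF\cap(M,N]$ with $M$ fixed and $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{progressions}]
For some fixed $\delta>0$, Theorem \ref{two of three} applies to $A\cap[N]$ for arbitrarily large $N$. It gives $N^{3/2-o(1)}$ progressions, of which at most $N$ are trivial. Taking $(c_1,c_2,c_3)=(1,1,-2)$ proves the first assertion, and taking $(1,-2,1)$ proves the second.
\end{proof}

\begin{thebibliography}{HdR11}

\bibitem[Bou89]{Bourgain} J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.

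\bibitem[Con26]{Conlon} D.~Conlon, \emph{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem[FI98]{FI} J.~Friedlander and H.~Iwaniec, \emph{The polynomial $X^2+Y^4$ captures its primes}, Ann. of Math. \textbf{148} (1998), 945--1040.

\bibitem[Gre05]{Green} B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. \textbf{161} (2005), 1609--1636.

\bibitem[GT06]{GT} B.~Green and T.~Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

\bibitem[Gri22]{Grimmelt} L.~Grimmelt, \emph{Vinogradov's theorem with Fouvry--Iwaniec primes}, Algebra Number Theory \textbf{16} (2022).

\bibitem[HdR11]{HdR} H.~A.~Helfgott and A.~de Roton, \emph{Improving Roth's theorem in the primes}, Int. Math. Res. Not. (2011), 767--783.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

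\bibitem[JPX26]{JPX} Y.~Jing, C.~Pohoata and M.~W.~Xu, \emph{Roth-type theorems in $K_{s,t}$-free sets}, arXiv:2601.18738.

\bibitem[KM23]{KM} Z.~Kelley and R.~Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE FOCS (2023), 933--973.

\bibitem[Ko\'s23]{Kos} T.~Ko\'sciuszko, \emph{Counting solutions to invariant equations in dense sets}, arXiv:2306.08567.

\bibitem[Mir15]{Mirek} M.~Mirek, \emph{Roth's theorem in the Piatetski-Shapiro primes}, Rev. Mat. Iberoam. \textbf{31} (2015), 617--656.

\bibitem[Pre22]{Prendiville} S.~Prendiville, \emph{Solving equations in dense Sidon sets}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 25--34.

\bibitem[Vau97]{Vaughan} R.~C.~Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
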